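\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\io}{\int_\Omega}

\begin{document}

\title[Weak solutions for the Green--Naghdi system]{Global weak solutions for the two-dimensional Green--Naghdi system with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Green--Naghdi system of fully nonlinear shallow water waves over a flat bottom in two horizontal dimensions. For any smooth periodic data with positive depth, we construct a global-in-time weak solution that conserves the energy and whose depth stays bounded away from zero. If the initial velocity is not solenoidal, there are infinitely many such solutions. They satisfy the local energy balance for $t>0$, and their depth is at most of order $1/t$ as $t\to0$. Finally, we prove weak-strong uniqueness for dissipative solutions whose maximal depth is integrable in time. The rate $1/t$ is therefore the borderline one.
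\end{abstract}

\maketitle

\section{Introduction}

We are concerned with global solvability of the Green--Naghdi (or Serre--Green--Naghdi) system, a standard model for long surface waves of large amplitude \cite{Se,GN,La}. Over a flat bottom it reads, see e.g.\ \cite{TGM}:
\begin{align}
\partial_t h+\Div(hu)&=0, \label{i1}\\
\partial_t(hu)+\Div(hu\otimes u)+\nabla p&=0, \label{i2}
\end{align}
with
\[
p=\frac g2h^2+\frac13h^2D^2h,\qquad D=\partial_t+u\cdot\nabla .
\]
Here $h>0$ is the depth, $u\in\R^2$ the averaged horizontal velocity, $p$ the depth-integrated pressure, and $g>0$ the acceleration of gravity. The position $x$ ranges over the torus $\Omega=\R^2/\Z^2$. In terms of the vertical velocity of the surface,
\begin{equation}\label{i3}
w=-h\Div u ,
\end{equation}
which equals $Dh$, the pressure law takes the divergence form
\begin{equation}\label{i4}
\partial_t(h^2w)+\Div(h^2wu)=hw^2+3p-\frac{3g}2h^2 .
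\end{equation}
Smooth solutions satisfy the energy balance
\begin{equation}\label{i5}
\partial_te+\Div\big((e+p)u\big)=0,\qquad e=\frac12h|u|^2+\frac16hw^2+\frac g2h^2 .
\end{equation}

The Cauchy problem is well posed locally in time, see Alvarez-Samaniego and Lannes \cite{AL} and Duch\^ene and Israwi \cite{DI}. Much less is known globally. Duch\^ene and Klein \cite{DK} discuss global well-posedness as an open question already in one dimension, and Bae and Granero-Belinch\'on \cite{BG} prove singularity formation for data with a dry point. Guelmame \cite{Gu} constructs global dissipative weak solutions in one dimension, for small energy and in the presence of surface tension. In that setting the energy controls $h$ and $u$ in $H^1$. The energy in \eqref{i5} controls neither $\nabla h$ nor the vorticity, so it gives no compactness. We are not aware of any global existence result for large data in two dimensions.

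For inviscid systems without compactness, weak solutions can often be produced by the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLS1,DLS2}. It has been applied to capillary fluids by Donatelli, Feireisl and Marcati \cite{DFM}, and to fluids with non-local forces by Carrillo, Feireisl, Gwiazda and \'Swierczewska-Gwiazda \cite{CFGS}. In these works, solutions exist for all smooth data, but the energy inequality is obtained only for specially constructed data. For the isentropic Euler system, admissible solutions are known for a dense set of data \cite{CVY,BM}. For the incompressible case see the recent preprint \cite{X}.

We prove that \emph{every} smooth datum with positive depth, of any size, gives rise to a global weak solution of \eqref{i1}--\eqref{i4} with constant energy. The main new point is that the flux $h^2wu$ in \eqref{i4} carries one more power of $h$ than the kinetic energy. If the surface is covered by a network of thin ridges of height $N$, velocity fluctuations on the ridges can transport a flux of order one at an energy cost of order $1/N$. In this way the pressure becomes a control. We use it to withdraw energy from the mean flow from the very first instant, and this energy pays for the oscillations needed in the convex integration. The ridges have height of order $1/t$ at time $t$. A relative energy argument shows that no integrable rate could work.

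Section \ref{m} contains the definitions and the statements. In Section \ref{b} we build a global smooth flow driven by an artificial pressure, and in Section \ref{r} we construct the ridges. Section \ref{c} carries out the convex integration, and Section \ref{d} completes the existence proofs. Weak-strong uniqueness and solutions with bounded depth are treated in Sections \ref{w} and \ref{bd}.

\section{Preliminaries \& Main results}\label{m}

\subsection{Hypotheses and weak solutions}

Throughout, the initial data satisfy
\begin{equation}\label{m1}
h_0\in C^\infty(\Omega),\quad h_0>0,\quad u_0\in C^\infty(\Omega;\R^2),\quad w_0=-h_0\Div u_0 .
\end{equation}
We write $E[h,u]=\io e$, with $w$ given by \eqref{i3}, and $E_0=E[h_0,u_0]$.

A \emph{weak solution} in $[0,T)\times\Omega$, $T\le\infty$, is a quadruple $(h,u,w,p)$ with
\begin{equation}\label{m2}
\begin{gathered}
\operatorname{ess\,inf}h>0,\qquad h\in L^\infty(0,T;L^4),\\
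hu,\ hw\in L^\infty(0,T;L^2),\qquad p\in L^\infty(0,T;L^1),
\end{gathered}
\end{equation}
such that $\Div u=-w/h$, and such that \eqref{i1}, \eqref{i2}, \eqref{i4} and the renormalized continuity equation
\begin{equation}\label{m3}
\partial_th^3+\Div(h^3u)=2h^2w
\end{equation}
hold in distributions in $[0,T)\times\Omega$, with initial values $h_0$, $h_0u_0$, $h_0^2w_0$, $h_0^3$. By \eqref{m2}, all densities, fluxes and sources in these equations belong to $L^\infty(0,T;L^1)$. A weak solution is \emph{dissipative} if $E[h,u](t)\le E_0$ for a.a.\ $t$. Limits in time are understood up to a null set of times.

\subsection{Main results}

Our first result is global existence.

\begin{Theorem}\label{T1}
For any data \eqref{m1} there is a weak solution in $[0,\infty)\times\Omega$ with
\[
E[h,u](t)=E_0\quad\text{for a.a. }t>0 .
\]
Moreover, there is a time $\tau\ge0$ with the following properties. In the region $\{t>0,\ t\ne\tau\}$, the functions $h,p$ are continuous, $u,w$ are locally bounded, and \eqref{i5} holds in distributions. The energy density $e(t,\cdot)$ has a limit in $L^1(\Omega)$ as $t\to\tau$.

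There are infinitely many such solutions, unless the classical solution is global and satisfies $\Div u\equiv0$.
\end{Theorem}

Theorem \ref{T1} is deduced from the following more precise statement.

\begin{Theorem}\label{T2}
Let the data satisfy \eqref{m1} and $\Div u_0\not\equiv0$. Then there are constants $c,C>0$ with the following property. Let $\cE\in C^\infty[0,\infty)$ be any non-increasing function with
\[
E_0-c\min\{t,1\}\le\cE(t)\le E_0 .
\]
Then there are infinitely many weak solutions in $[0,\infty)\times\Omega$ such that:
\begin{itemize}
\item[(i)] in $(0,\infty)\times\Omega$, the functions $h,p$ are continuous, $u,w$ are locally bounded, and
\[
c\le h(t,x)\le C\Big(1+\frac1t\Big);
\]
\item[(ii)] $E[h,u](t)=\cE(t)$ for a.a.\ $t$, and
\[
\partial_te+\Div\big((e+p)u\big)=\cE'(t)\quad\text{in }\mathcal D'((0,\infty)\times\Omega);
\]
\item[(iii)] for a.a.\ $t>0$,
\[
\io\Big(|h-h_0|^2+h|u-u_0|^2+h|w-w_0|^2\Big)(t)\le Ct .
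\]
\end{itemize}
For any $T>0$, their restrictions to $(0,T)\times\Omega$ still form an infinite set.
\end{Theorem}

Uniqueness is restored by a slightly better bound on the depth.

\begin{Theorem}\label{T3}
Let $(H,U)$, $H>0$, be a smooth solution in $[0,T]\times\Omega$. Let $(h,u,w,p)$ be a dissipative weak solution in $[0,T)\times\Omega$ with the same initial data, such that
\begin{equation}\label{m4}
\int_0^T\|h(t)\|_{L^\infty(\Omega)}\,{\rm d}t<\infty .
\end{equation}
Then $h=H$ and $u=U$ a.e.\ in $(0,T)\times\Omega$.
\end{Theorem}

\begin{Remark}\
\begin{itemize}
\item By Theorem \ref{T2}, the space $L^1(0,T)$ in \eqref{m4} cannot be replaced by weak $L^1$.
\item In Theorem \ref{T1}, $\tau$ can be any time at which the classical solution exists and is not solenoidal. The weak solution is then classical up to $\tau$. We do not claim that the energy flux is absolutely integrable near $t=\tau$. Since $e$ is continuous there, \eqref{i5} holds across $\tau$ if the time integral of the flux is read as an improper one.
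\item As usual for weak solutions, the form of the equations matters. We use \eqref{i4} because eliminating $p$ from \eqref{i2}, \eqref{i4} gives the conservation law for the momentum $hu-\frac13\nabla(h^3\Div u)$.
\item Global solutions with bounded depth exist if the energy may increase by an arbitrarily small amount, see Theorem \ref{T4}. We do not decide whether global \emph{dissipative} solutions with bounded depth always exist.
\end{itemize}
\end{Remark}

\subsection{Notation}

We set $(\Div(a\otimes b))_i=\partial_j(a_ib_j)$, $\xi^\perp=(-\xi_2,\xi_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The symbol $\DD$ denotes the symmetric gradient, and matrices carry the Frobenius norm. By $\Delta^{-1}f$ we mean the zero-mean solution of $\Delta a=f-\io f$. For a vector field $f$, let
\[
\cR f=2\DD a-(\Div a)\mathbb I,\qquad a=\Delta^{-1}f .
\]
Then $\cR f$ is symmetric and $\Div\cR f=f-\io f$.

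A family of functions of $(t,x)$ is called \emph{negligible} if it is uniformly bounded and tends to zero in $H^{-1}(\Omega)$ uniformly in $t$. The operators $\nabla\Delta^{-1}$ and $\cR$ are compact from $L^\infty(\Omega)$ to $C(\Omega)$. Hence
\begin{equation}\label{m5}
f\ \text{negligible}\quad\Longrightarrow\quad \io f,\ \ \nabla\Delta^{-1}f,\ \ \cR f\ \to0\ \text{ uniformly}.
\end{equation}

An \emph{approximate solution} is a smooth quintuple $(h,u,p,R,q)$, with $h>0$, $R$ a symmetric matrix field and $q$ a vector field, such that
\begin{equation}\label{m6}
\begin{gathered}
\partial_th+\Div(hu)=0,\qquad hDu+\Div R+\nabla p=0,\\
h^2Dw+\Div q=3p-\frac{3g}2h^2,\qquad w=Dh .
\end{gathered}
\end{equation}
For $R=0$, $q=0$ this is \eqref{i1}--\eqref{i4}. If only the first line of \eqref{m6} holds, the second can always be arranged. Indeed, we add a function of time to $p$ so that $3p-\frac{3g}2h^2-h^2Dw$ has zero mean, and apply $\nabla\Delta^{-1}$ to this expression to obtain $q$.

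\section{The background flow}\label{b}

In this section we construct a global approximate solution with small $R$. No smallness is required of $q$.

\subsection{Classical solutions}

For $\sigma\in\{0,1\}$, consider \eqref{i1}--\eqref{i3} with the pressure law
\begin{equation}\label{b1}
h^2(Dw+\sigma w)=3p-\frac{3g}2h^2 .
\end{equation}
The case $\sigma=0$ is the Green--Naghdi system. For $\sigma=1$ the vertical motion is damped. The next lemma is a periodic version of the local theory in \cite{AL,DI}.

\begin{Lemma}\label{Lb}
For data \eqref{m1}, this system has a unique smooth solution with $h>0$ on a maximal interval $[0,T_*)$, and
\begin{equation}\label{b2}
\frac{\rm d}{{\rm d}t}E[h,u]=-\frac\sigma3\io hw^2 .
\end{equation}
If $\sigma=0$ and $\Div u\equiv0$ on $[0,T_*)$, then $T_*=\infty$.
\end{Lemma}

\begin{proof}
Regard $Y=(h,u,w)$ as independent unknowns solving
\[
Dh=w,\qquad Du=-\frac{\nabla p}h,\qquad Dw=\frac{3p}{h^2}-\frac{3g}2-\sigma w,
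\]
where $p$ is determined by
\[
-\Div\frac{\nabla p}h+\frac{3p}{h^3}=\tr\big((\nabla u)^2\big)+\frac{3g}{2h}+\frac{\sigma w}h+\frac{w^2}{h^2}.
\]
The last equation is equivalent to $D(\Div u+w/h)=0$, so \eqref{i3} is propagated.

Let $s\ge3$ be an integer. By elliptic regularity, $Y\mapsto p$ is Lipschitz from bounded subsets of $H^s$ on which $1/h$ is bounded into $H^{s+1}$. It obeys the tame bound $\|p\|_{H^{s+1}}\le C(1+\|Y\|_{H^s})$, with $C$ depending on $s$, $\|Y\|_{H^4}$ and $\min h$. Thus $\partial_tY+u\cdot\nabla Y$ is a function of $Y$ that loses no derivatives. The standard energy method \cite[Chapter 3]{MB} gives a unique local smooth solution. Multiplying the equations for $u$ and $w$ by $hu$ and $hw/3$ gives \eqref{b2}.

If $\Div u\equiv0$, then $w=0$ and $Du+g\nabla h=0$. So $u$ solves the two-dimensional incompressible Euler system, which has global smooth solutions \cite{MB}, and $h$ is transported by $u$. If $T_*$ were finite, $(h,u)$ would extend smoothly to $t=T_*$ with $h>0$, contradicting maximality.
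\end{proof}

\subsection{Global continuation with a small stress}

\begin{Proposition}\label{Pb}
Let $(h^\flat,u^\flat)$ be a solution given by Lemma \ref{Lb}, let $0<2t_1<T_*$, and let $\delta>0$. Then there is an approximate solution $(H,U,P,S,Q)$ in $[0,\infty)\times\Omega$, bounded together with all its derivatives and with $\inf H>0$, such that:
\begin{itemize}
\item[(i)] for $t\le t_1$ we have $(H,U)=(h^\flat,u^\flat)$ and $S=0$, and also $Q=0$ if $\sigma=0$;
\item[(ii)] for $t\ge t_1$ we have $E[H,U](t)+3\io|S(t)|\le E[h^\flat,u^\flat](t_1)+5\delta$.
\end{itemize}
\end{Proposition}

\begin{proof}
We first make the velocity solenoidal in a short time. A stress of mass $\delta$, placed where the strain is largest, then keeps the depth Lipschitz. In Steps 1--3, time is counted from $2t_1$, and $(h_1,u_1)$ is the state at that instant.

\medskip
{\bf Step 1.} Write $u_1=z_1+u_\sharp$, where $u_\sharp=\nabla\phi/h_1$ and $\Div z_1=0$. Then
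\begin{equation}\label{b3}
\io h_1u_\sharp\cdot z=0\quad\text{whenever }\Div z=0 .
\end{equation}
Let $0<\eta\le1$, and let $\zeta$ be smooth and non-increasing, with $\zeta(0)=1$ and $\zeta(t)=0$ for $t\ge\eta$. Let $X_n$ be the space of solenoidal trigonometric polynomials of degree at most $n$, constants included. We look for $u=z+\zeta u_\sharp$ with $z(t)\in X_n$, such that
\begin{equation}\label{b4}
\partial_th+\Div(hu)=0,\qquad \io hDu\cdot\varphi=\io R:\nabla\varphi\quad\text{for all }\varphi\in X_n,
\end{equation}
where
\[
R=-\delta\,\frac{|\DD z|^{2n-2}\,\DD z}{\max\{\|\DD z\|_{L^{2n}},1/n\}^{2n-1}} .
\]
Initially $h=h_1$, and $z$ is the Fourier truncation of $z_1$.

Since $\Div u=\zeta\Div u_1$, the depth lies between two positive constants independent of $z$, $n$ and $\eta$. Solving for $h$ by characteristics, we obtain a local solution by the usual fixed point argument. It extends to $[0,n]$ by the bounds below.

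\medskip
{\bf Step 2.} The constants $C$ and $C_\delta$ below are independent of $n$ and $\eta$. By the definition of $R$,
\[
\io|R|\le\delta,\qquad -\io R:\nabla z\ge\delta\Big(\|\DD z\|_{L^{2n}}-\frac1n\Big)_+ .
\]
By Bernstein's inequality, $|\DD z|\ge\frac12\|\DD z\|_{L^\infty}$ on a disc of radius $c/n$. Hence $\|\DD z\|_{L^\infty}\le C\|\DD z\|_{L^{2n}}$. The choice $\varphi=z$ in \eqref{b4} gives
\begin{equation}\label{b5}
\frac12\frac{\rm d}{{\rm d}t}\io h|z|^2-\io R:\nabla z=-\io h\big(\zeta'u_\sharp+\zeta u\cdot\nabla u_\sharp\big)\cdot z .
\end{equation}
The right-hand side is at most $C(|\zeta'|+\zeta)(1+\|z\|_{L^2}^2)$, and $\int(|\zeta'|+\zeta)\le2$. Therefore
\begin{equation}\label{b6}
\sup_t\|z\|_{L^2}\le C,\qquad\int_0^n\|\DD z\|_{L^\infty}\,{\rm d}t\le C_\delta .
\end{equation}
The continuity equation implies
\[
D|\nabla\log h|\le|\DD u|\,|\nabla\log h|+\zeta|\nabla\Div u_1| .
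\]
Thus $|\nabla h|\le C_\delta$, and then $\|\partial_th\|_{L^2}\le C_\delta$. By interpolation,
\begin{equation}\label{b7}
|\nabla h|\le C_\delta,\qquad\|h(t)-h(s)\|_{L^\infty}\le C_\delta|t-s|^{1/2}.
\end{equation}

By \eqref{b3} and \eqref{b7}, $|\io hu_\sharp\cdot z|\le C_\delta\eta^{1/2}$ for $t\le\eta$. So the right-hand side of \eqref{b5} has $L^1$ norm in time at most $C_\delta\eta^{1/2}$. Now
\[
E[h,u]=\io\Big(\frac12h|z|^2+\zeta hu_\sharp\cdot z+\frac{\zeta^2}2h|u_\sharp|^2+\frac{\zeta^2}6h^3(\Div u_1)^2+\frac g2h^2\Big),
\]
and $\io h^2$ is constant for $t\ge\eta$. Using \eqref{b3} and \eqref{b7} again, we find
\begin{equation}\label{b8}
E[h,u](t)\le E[h_1,u_1]+C_\delta\eta^{1/2}+o(1)\quad\text{as }n\to\infty .
\end{equation}
We fix $\eta$ so that $C_\delta\eta^{1/2}\le\delta$. From now on, constants may depend on $\delta$ and $\eta$.

\medskip
{\bf Step 3.} Let $0\le s\le t\le\min\{s+1,n\}$. Testing \eqref{b4} with the fixed field $\varphi=z(s)$ and using Korn's inequality in $L^2$, we get
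\[
\Big|\io h(t)z(t)\cdot z(s)-\io h(s)|z(s)|^2\Big|\le C(t-s)\big(1+\|\DD z(s)\|_{L^\infty}\big).
\]
By \eqref{b5}, $\io h(t)|z(t)|^2\le\io h(s)|z(s)|^2+C(t-s)$. Expanding $\io h(t)|z(t)-z(s)|^2$ and using \eqref{b7}, we obtain
\begin{equation}\label{b9}
\|z(t)-z(s)\|_{L^2}^2\le C(t-s)^{1/2}+C(t-s)\|\DD z(s)\|_{L^\infty}.
\end{equation}

We now display the index $n$ and let $n\to\infty$ along a subsequence. By \eqref{b7}, $h_n\to h$ locally uniformly. For fixed $\varphi\in X_k$, the functions $\io h_nz_n\cdot\varphi$ are equi-Lipschitz in time. Hence $z_n(t)\rightharpoonup z(t)$ in $L^2$ for every $t$. By \eqref{b6}, the convergence is strong in $L^2((0,T)\times\Omega)$ for each $T$. The stresses converge weakly-$*$ to a matrix-valued measure $R$ of mass at most $\delta$ at a.a.\ times.

The limit satisfies the continuity equation, the bounds \eqref{b7}, and $E[h,u]\le E[h_1,u_1]+\delta$. Moreover, $\partial_t(hu)+\Div(hu\otimes u+R)$ vanishes on solenoidal test fields.

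By Fatou's lemma, $b(s)=\liminf_n\|\DD z_n(s)\|_{L^\infty}$ belongs to $L^1(0,\infty)$. We have $\|\DD z(s)\|_{L^\infty}\le b(s)$, and \eqref{b9} holds for the limit with $b(s)$ in place of $\|\DD z(s)\|_{L^\infty}$. Every interval $J$ of length $\ell$ contains a time $s$ with $\ell\,b(s)\le\int_Jb$, and this integral tends to zero with $\ell$, uniformly in $J$. Also $b(0)<\infty$. It follows that $z:[0,\infty)\to L^2$ is uniformly continuous. Its range is precompact, because it lies arbitrarily close to bounded subsets of $H^1$.

\medskip
{\bf Step 4.} Return to the original time and extend $(h,u,R)$ by $(h^\flat,u^\flat,0)$ to $[0,2t_1]$. Then $h$ and $w=-h\Div u$ are bounded and uniformly continuous. By Step 3, space-time translations of $u$ converge to $u$ in $L^\infty_tL^2_x$.

As in \cite{SW}, we mollify in $(t,x)$ at scale $\ep$ and set
\[
H=h_\ep,\qquad U=\frac{(hu)_\ep}{h_\ep},\qquad S=R_\ep+(hu\otimes u)_\ep-HU\otimes U .
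\]
These fields satisfy the first line of \eqref{m6} with some smooth $P$. For fixed $\ep$, all their derivatives are bounded for $t\ge t_1$. As $\ep\to0$, we have $H\to h$ uniformly and $U\to u$ in $L^\infty_tL^2_x$. Hence $\sup_t\io|S|\le\delta+o(1)$. The vertical velocity is
\[
\partial_tH+U\cdot\nabla H=w_\ep+\big[U\cdot(\nabla h)_\ep-(u\cdot\nabla h)_\ep\big].
\]
The bracket is an average of the expressions $(U(t,x)-u(t',x'))\cdot\nabla h(t',x')$ over nearby points $(t',x')$. Since $\nabla h$ is bounded, it tends to zero in $L^\infty_tL^2_x$. Thus $E[H,U]\to E[h,u]$ uniformly in time.

It remains to join this flow to $(h^\flat,u^\flat)$. Let $\chi(t)$ be smooth, equal to $0$ for $t\le t_1$ and to $1$ for $t\ge3t_1/2$. Replace $H$ and $HU$ by
\[
h+\chi(h_\ep-h),\qquad hu+\chi\big((hu)_\ep-hu\big)-\chi'\nabla\Delta^{-1}(h_\ep-h),
\]
and interpolate the stress and the pressure with the same weight $\chi$. The continuity equation still holds, and the total momentum is constant. The error in the momentum equation therefore has zero mean. It is supported in $t_1\le t\le3t_1/2$, where $(h,u)$ is smooth, so it tends to zero uniformly. We absorb it into $S$ by means of $\cR$.

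Finally, we define $Q$ as explained after \eqref{m6}. Since $E[h^\flat,u^\flat]$ is non-increasing, (ii) holds for small $\ep$.
\end{proof}

\section{Ridges}\label{r}

We shall see in Section \ref{d} that the energy needed to realize the defects $R$ and $q$ is of order $\io(|R|+|q|/h)$. The following lemma moves a given part of $q$ onto a set where $h$ is large. It changes everything else very little. The concentrated profiles are related to the Mikado flows and densities of \cite{DS,MS}.

\begin{Lemma}\label{Lr}
Let $(h,u,p,R,q)$ be an approximate solution in $I\times\Omega$, with $I$ an open interval. Let $f\in C_c^\infty(I\times\Omega;\R^2)$, $N\ge1$ and $\ep>0$. Then there are a field $f'\in C_c^\infty(I\times\Omega;\R^2)$ and an approximate solution $(h',u',p',R',q')$, equal to the given one outside a compact subset of $I\times\Omega$, such that
\begin{gather}
h-\ep\le h'\le h+55N,\qquad h'\ge N\ \text{ wherever }f'\ne0,\label{r1}\\
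|u'-u|+|p'-p|+|R'-R|+|q'-(q-f+f')|\le\ep,\label{r2}
\end{gather}
and, at every time,
\begin{gather}
\|h'-h\|_{L^4}+\|w'-w\|_{L^4}+\big|E[h',u']-E[h,u]\big|\le\ep,\label{r3}\\
\io|f'|\le2\io|f|+\ep .\label{r4}
\end{gather}
\end{Lemma}

\begin{proof}
{\bf Step 1.} Take a space-time grid of small mesh $r$. Choose a partition of unity on $\operatorname{supp}f$ subordinate to the open cubes of side $2r$ centred at the grid points. Each point lies in at most $27$ of the concentric open cubes of side $3r$.

In each of the larger cubes, solve $Dy=0$ twice, with $y=x_1$ and $y=x_2$ at the central time. For small $r$, the two gradients are nearly orthonormal. We expand each piece of $f$ in the rotated gradients and obtain a finite sum
\[
f=\sum_la_l\nabla^\perp y_l,\qquad\sum_l|a_l|\,|\nabla y_l|\le2|f|,\qquad Dy_l=0 .
\]
Let $0\le b_l\le1$ be smooth, equal to $1$ on $\operatorname{supp}a_l$, and supported in the corresponding larger cube. Then $\sum_lb_l\le54$.

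Fix $\beta\in C_c^\infty(0,1)$ with $0\le\beta\le1$ and $\beta=1$ on $[\frac13,\frac23]$. For small $\theta>0$, let $\Gamma$ and $G$ be $1$-periodic functions with
\[
\Gamma(s)=\beta(s/\theta)-\theta\int_0^1\beta\quad(0\le s\le1),\qquad G''=\Gamma .
\]
Note that $|G'|\le2\theta$. Let $\omega\ge0$ be smooth and $1$-periodic, with mean $1$ and support in $(\theta/3,2\theta/3)+\Z$. Let $B$ be periodic with $B'=\omega-1$.

\medskip
{\bf Step 2.} For large $\lambda$, set
\begin{gather*}
\Psi=\frac N{\lambda^2}\nabla\sum_l\frac{b_l}{|\nabla y_l|^2}\,G(\lambda y_l),\\
h'=h+\Div\Psi,\qquad h'u'=hu-\partial_t\Psi+\Div(u\otimes\Psi-\Psi\otimes u).
\end{gather*}
The pair $(h',u')$ solves the continuity equation, and $\io h'u'=\io hu$. Below, the terms $O(1/\lambda)$ may depend on $\theta$. We have
\begin{equation}\label{r5}
h'=h+N\sum_lb_l\Gamma(\lambda y_l)+O(1/\lambda).
\end{equation}
In particular, $h'\ge h/2$ for small $\theta$ and large $\lambda$. Since $Dy_l=0$,
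\begin{equation}\label{r6}
\begin{split}
h'(u'-u)&=-D\Psi+\Psi\cdot\nabla u-\Psi\Div u\\
&=\frac1\lambda\sum_lA_lG'(\lambda y_l)+\frac1{\lambda^2}\sum_l\tilde A_lG(\lambda y_l),
\end{split}
\end{equation}
with smooth fields $A_l,\tilde A_l$ independent of $\theta$ and $\lambda$.

Let $D'=\partial_t+u'\cdot\nabla$ and $w'=D'h'$. Let $\Sigma$ be the set of points at which $b_l\ne0$ and $\lambda y_l\in(0,\theta)+\Z$ for some $l$. Its time slices have measure at most $C\theta+O(1/\lambda)$. We claim that
\begin{equation}\label{r7}
|h'-h|+|w'-w|+|D'w'-Dw|+|D'u'-Du|\le C(\theta+1_\Sigma)+O(1/\lambda),
\end{equation}
with $C$ independent of $\theta$ and $\lambda$.

To see this, view $h'$ and $u'$ as smooth functions of $(t,x,s,1/\lambda)$, periodic in $s=(s_l)$ and evaluated at $s_l=\lambda y_l$. By \eqref{r6} and $Dy_l=0$, the operator $D'$ preserves this class of functions. At $1/\lambda=0$ it acts as
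\[
D+\frac1{h'}\sum_{k,l}(A_l\cdot\nabla y_k)\,\frac{G'(s_l)}\theta\;\theta\partial_{s_k},
\]
where $D$ differentiates only in the variables $(t,x)$. The four functions
\[
\theta^{-1}G',\qquad\Gamma,\qquad\theta\Gamma',\qquad\theta^2\Gamma''
\]
are bounded uniformly in $\theta$, and $\theta\partial_s$ maps each of the first three to the next one. The last three are $O(\theta)$ outside $(0,\theta)+\Z$.

Now apply the above operator once and twice to \eqref{r5}. Apart from $w$ and $Dw$, we get finitely many terms, each of which is a uniformly bounded factor times one of the last three functions. Finally, $u'=u$ at $1/\lambda=0$, so $D'u'=Du+O(1/\lambda)$. This proves \eqref{r7}.

\medskip
{\bf Step 3.} Let $\theta\to0$, with $\lambda=\lambda(\theta)$ growing sufficiently fast. By \eqref{r7}, the families
\[
f_1=h'D'u'-hDu,\qquad f_2=h'^2\Big(D'w'+\frac{3g}2\Big)-h^2\Big(Dw+\frac{3g}2\Big)
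\]
are negligible. Moreover, $\io f_1=\frac{\rm d}{{\rm d}t}\io(h'u'-hu)=0$. Hence we obtain an approximate solution by setting
\begin{gather*}
R'=R-\cR f_1,\qquad p'=p+\frac13\io f_2,\\
q'=q-\nabla\Delta^{-1}f_2+\frac1\lambda\nabla^\perp\sum_la_lB(\lambda y_l).
\end{gather*}
The last term is solenoidal, and it equals $f'-f+O(1/\lambda)$, where
\[
f'=\sum_la_l\,\omega(\lambda y_l)\nabla^\perp y_l .
\]
Estimates \eqref{r2} and \eqref{r3} follow from \eqref{m5}, \eqref{r6} and \eqref{r7}. Estimate \eqref{r4} holds because $\omega$ has mean one. Finally, \eqref{r5} gives \eqref{r1}: wherever $f'\neq0$, we have $h'\ge h+N-54N\theta-O(1/\lambda)\ge N$.
\end{proof}

\section{Reduction to a differential inclusion}\label{c}

We follow the scheme of \cite{DLS1,DLS2}, and include the energy flux among the unknowns as in \cite{GK,Ma}. The depth cannot be kept fixed here. It is perturbed at each step, so that $w$ can oscillate independently of $u$.

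\subsection{Subsolutions}

For $v=(u,w)\in\R^3$, put
\[
k(v)=\frac12|u|^2+\frac16w^2,\qquad\Phi(v)=\big(v,\ v\otimes v,\ k(v)u\big)\in\R^3\times\R^{3\times3}_{\rm sym}\times\R^2=\R^{11}.
\]
A general point of $\R^{11}$ is written as
\[
Z=(v,M,J),\qquad M=\begin{pmatrix}A&b\\ b^{T}&s\end{pmatrix},\qquad A\in\R^{2\times2}_{\rm sym}.
\]
We set
\[
k(M)=\frac12\tr A+\frac s6,\qquad d(Z)=\tr M-|v|^2,\qquad\mathcal O=\{Z:\ M>v\otimes v\}.
\]

Let $\mu(t)$ be a given smooth function. A \emph{subsolution} is a smooth triple $(h,p,Z)$, with $h>0$ and $Z\in\mathcal O$, that satisfies \eqref{i1}, \eqref{i3} and
\begin{equation}\label{c1}
\begin{aligned}
\partial_t(hu)+\Div(hA)+\nabla p&=0,\\
\partial_t(h^2w)+\Div(h^2b)&=hs+3p-\frac{3g}2h^2,\\
\partial_t\bar e+\Div j&=\mu,
\end{aligned}
\end{equation}
where
\[
\bar e=hk(M)+\frac g2h^2,\qquad j=hJ+\Big(\frac g2h^2+p\Big)u .
\]
For $Z=\Phi(v)$, these are \eqref{i2}, \eqref{i4} and the energy balance with source $\mu$.

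\begin{Lemma}\label{Lc1}
Let $K_\rho$ be the convex hull of $\{\Phi(v):|v|\le\rho\}$.
\begin{itemize}
\item[(i)] The set $\mathcal O$ is the increasing union of the sets $\operatorname{int}K_\rho$.
\item[(ii)] For $Z\in\operatorname{int}K_\rho$, there is $Z^*=\alpha(\Phi(v^+)-\Phi(v^-))$, $\alpha>0$, such that $Z\pm Z^*\in\operatorname{int}K_\rho$, the points $u,u^+,u^-\in\R^2$ are not collinear, and $|v^*|>d(Z)/(50\rho)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) On $K_\rho$ we have $M\ge v\otimes v$, so $\operatorname{int}K_\rho\subset\mathcal O$. Conversely, let $Z\in\mathcal O$. There is a finitely supported probability measure with mean $v$ and second moment $M$. Mix it with a mass $\ep$ at the point $(\ep^{-1/3}y,0)$, $y\in\R^2$. As $\ep\to0$, only the last component of the mean of $\Phi$ changes, and it changes by the arbitrary vector $\frac12|y|^2y$.

So the open set $\mathcal O$ lies in the closure of the convex set $\bigcup_\rho K_\rho$, hence in this set. Each point of $\mathcal O$ is interior to a simplex with vertices in $\mathcal O$, and therefore interior to some $K_\rho$.

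(ii) By Carath\'eodory's theorem, $Z$ is a convex combination $\sum_{i=1}^{12}\alpha_i\Phi(v_i)$ with $|v_i|\le\rho$. Let $\alpha_1$ be the largest weight. Then
\[
0<d(Z)\le\sum_i\alpha_i|v_i-v_1|^2\le22\rho\max_i\alpha_i|v_i-v_1| .
\]
For the maximizing index, $Z\pm\alpha_i(\Phi(v_i)-\Phi(v_1))\in K_\rho$. Take $\alpha=\alpha_i/2$, and let $v^+,v^-$ be small generic perturbations of $v_i,v_1$.
\end{proof}

\subsection{Oscillatory lemma}

Let $\mathcal Q=[t',t'']\times\Omega$ be a compact cylinder.

\begin{Lemma}\label{Lc2}
Let $(h,p,Z)$ be a subsolution in $\mathcal Q$ with $Z\in\operatorname{int}K_\rho$. For large $\lambda$ there are subsolutions $(h_\lambda,p_\lambda,Z_\lambda)$, with $Z_\lambda\in\operatorname{int}K_\rho$, that coincide with $(h,p,Z)$ near $t=t'$ and $t=t''$ and satisfy $\io\bar e_\lambda=\io\bar e$. As $\lambda\to\infty$, we have $(h_\lambda,p_\lambda)\to(h,p)$ uniformly, $v_\lambda-v$ is negligible, and
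\[
\liminf_{\lambda\to\infty}\int_{\mathcal Q}|v_\lambda-v|^2\ge c_\rho\int_{\mathcal Q}d(Z)^2,
\]
where $c_\rho>0$ depends only on $\rho$.
\end{Lemma}

\begin{proof}
The conditions in Lemma \ref{Lc1}(ii) are open in $Z$. By Vitali's covering theorem, there are finitely many disjoint closed balls in the interior of $\mathcal Q$, in each of which one constant $Z^*$ satisfies these conditions at all points, and cut-off functions $0\le\chi\le1$ in the balls, such that
\begin{equation}\label{c2}
\sum\int\chi^2d(Z)^2\ge\frac12\int_{\mathcal Q}d(Z)^2 .
\end{equation}
We describe the perturbation in one ball. The contributions of all balls are then added.

Let $\xi$ be a unit vector orthogonal to $u^+-u^-$. Write $u^*=\beta\xi^\perp$ and $c=u^+\cdot\xi=u^-\cdot\xi$. Then
\begin{equation}\label{c3}
u^*\cdot\xi=0,\qquad A^*\xi=cu^*,\qquad b^*\cdot\xi=cw^*,\qquad J^*\cdot\xi=c\,k(M^*).
\end{equation}
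By non-collinearity, $u\cdot\xi\ne c$ in the ball. Put
\[
\vartheta=\lambda(\xi\cdot x-ct),\qquad a=\chi\,\frac{w^*-u^*\cdot\nabla h}{u\cdot\xi-c},\qquad\Psi=-\lambda^{-3}\nabla(a\sin\vartheta),
\]
and define
\begin{align*}
h_\lambda&=h+\Div\Psi,\\
h_\lambda u_\lambda&=hu-\partial_t\Psi+\lambda^{-1}\nabla^\perp(\beta\chi h\sin\vartheta),\\
w_\lambda&=\partial_th_\lambda+u_\lambda\cdot\nabla h_\lambda,\\
\bar e_\lambda&=\bar e+\lambda^{-1}\Div\big(\chi hk(M^*)\,\xi\sin\vartheta\big).
\end{align*}
Then \eqref{i1} and \eqref{i3} hold exactly. We have $h_\lambda=h+\lambda^{-1}a\sin\vartheta+O(\lambda^{-2})$ and $u_\lambda=u+\chi u^*\cos\vartheta+O(1/\lambda)$. Since $u^*\cdot\xi=0$,
\[
w_\lambda=w+\big[a(u\cdot\xi-c)+\chi u^*\cdot\nabla h\big]\cos\vartheta+O(1/\lambda)=w+\chi w^*\cos\vartheta+O(1/\lambda).
\]

Denote the three densities in \eqref{c1} by $(Y_1,Y_2,Y_3)=(hu,h^2w,\bar e)$, and set
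\begin{align*}
(Y_1^*,Y_2^*,Y_3^*)&=\chi\big(hu^*,\ h^2w^*,\ hk(M^*)\big),\\
(F_1^*,F_2^*,F_3^*)&=\chi\big(hA^*,\ h^2b^*,\ hJ^*+(\tfrac g2h^2+p)u^*\big).
\end{align*}
Then $Y_{i,\lambda}=Y_i+Y_i^*\cos\vartheta+\lambda^{-1}r_i(t,x,\vartheta,1/\lambda)$, with $r_i$ smooth and periodic in $\vartheta$. By \eqref{c3}, $F_i^*\xi=cY_i^*$. Hence the terms of order $\lambda$ cancel in
\begin{align*}
f_i&:=\partial_t(Y_{i,\lambda}-Y_i)+\Div(F_i^*\cos\vartheta)\\
&\phantom{:}=(\partial_tY_i^*+\Div F_i^*)\cos\vartheta-c\,\partial_\vartheta r_i(t,x,\vartheta,0)+O(1/\lambda).
\end{align*}
The leading terms have zero mean in $\vartheta$, so the $f_i$ are negligible. Also $\io f_1=0$ and $\io f_3=0$, because $Y_{1,\lambda}-Y_1$ and $Y_{3,\lambda}-Y_3$ are spatial derivatives.

We define the remaining unknowns one after another. First,
\[
h_\lambda A_\lambda=hA+F_1^*\cos\vartheta-\cR f_1 .
\]
Next, $s_\lambda$ is determined by $\bar e_\lambda=h_\lambda k(M_\lambda)+\frac g2h_\lambda^2$. By \eqref{m5}, $s_\lambda=s+\chi s^*\cos\vartheta+o(1)$. Therefore
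\[
\tilde f_2=f_2-(h_\lambda s_\lambda-hs)+\frac{3g}2(h_\lambda^2-h^2)
\]
is negligible. We set
\begin{gather*}
p_\lambda=p+\frac13\io\tilde f_2,\qquad h_\lambda^2b_\lambda=h^2b+F_2^*\cos\vartheta-\nabla\Delta^{-1}\tilde f_2,\\
j_\lambda=j+F_3^*\cos\vartheta-\nabla\Delta^{-1}f_3 .
\end{gather*}
The last formula determines $J_\lambda$.

With these definitions \eqref{c1} holds exactly. By \eqref{m5}, $Z_\lambda=Z+\chi Z^*\cos\vartheta+o(1)$ uniformly in $\mathcal Q$. The values $Z+\chi Z^*\cos\vartheta$ stay in a fixed compact subset of $\operatorname{int}K_\rho$, so $Z_\lambda\in\operatorname{int}K_\rho$ for large $\lambda$. Finally, $\int|v_\lambda-v|^2\to\frac12\sum\int\chi^2|v^*|^2$, and \eqref{c2} gives the lower bound.
\end{proof}

\subsection{From subsolutions to solutions}

\begin{Proposition}\label{Pc}
Let $(h,p,Z)$ be a subsolution in $\mathcal Q$, and let $0<\ep<\min h$. There are infinitely many triples $(\hat h,\hat p,\hat v)$, with $\hat h,\hat p$ continuous and $\hat v$ bounded, such that
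\begin{equation}\label{c4}
\|\hat h-h\|_{L^\infty}+\|\hat p-p\|_{L^\infty}+\|\hat v-v\|_{L^\infty_tH^{-1}_x}\le\ep,
\end{equation}
and such that $(\hat h,\hat p,\Phi(\hat v))$ is the limit in $L^2(\mathcal Q)$ of a uniformly bounded sequence of subsolutions. These subsolutions coincide with $(h,p,Z)$ near $t=t'$ and $t=t''$, and they have the same total energy $\io\bar e$.
\end{Proposition}

\begin{proof}
By Lemma \ref{Lc1}(i), $Z$ takes values in $\operatorname{int}K_\rho$ for some $\rho$. Starting from the given subsolution, we iterate Lemma \ref{Lc2} to obtain $(h_n,p_n,Z_n)$, $n\ge1$. At step $n$ we take $\lambda$ so large that the increment is at most $2^{-n}\ep$ in the norm of \eqref{c4}, and that
\[
\Big|\int_{\mathcal Q}(v_{n+1}-v_n)\cdot v_m\Big|\le2^{-n}\quad(m\le n),\qquad\int_{\mathcal Q}|v_{n+1}-v_n|^2\ge\frac{c_\rho}2\int_{\mathcal Q}d(Z_n)^2 .
\]
For $n>m$, it follows that
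\[
\Big|\,\|v_n-v_m\|_{L^2}^2-\big(\|v_n\|_{L^2}^2-\|v_m\|_{L^2}^2\big)\Big|\le2^{2-m}.
\]
Thus the bounded sequence $\|v_n\|_{L^2}^2$ converges, and $v_n\to\hat v$ in $L^2$. Consequently $d(Z_n)\to0$ in $L^2$. Since $|Z-\Phi(v)|\le C_\rho\,d(Z)^{1/2}$ on $K_\rho$, we get $Z_n\to\Phi(\hat v)$.

Suppose there were only finitely many such limits. Since $\ep$ can be decreased at will, one of them would equal $(h,p,v)$. This is impossible: every limit has total energy $\io\bar e$, whereas $k(v)<k(M)$.
\end{proof}

\section{Dissipative solutions}\label{d}

We now combine the three constructions.

\begin{Proposition}\label{Pd}
Let $(H,U,P,S,Q)$ be an approximate solution given by Proposition \ref{Pb}, with data \eqref{m1}. Let $\nu(t)$ be either $K$ or $K(1+1/t)$, where $K\ge1$. Let $\cE\in C^\infty[0,\infty)$ satisfy $\cE(t)\le E_0+K\min\{t,1\}$. Suppose that, for all $t>0$,
\[
\gamma(t):=\cE(t)-E[H,U](t)-3\io|S(t)|>0,\qquad\|Q(t)\|_{L^\infty}\le\nu(t)\gamma(t).
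\]
Then all conclusions of Theorem \ref{T2} hold for this $\cE$, with $\frac12\inf H\le h\le C\nu(t)$. The constant $C$ depends only on $K$ and on the approximate solution.
\end{Proposition}

\begin{proof}
Let $\ep(t)$ be smooth and positive on $(0,\infty)$, with $\ep(t)\le c_0\min\{t,1,\gamma(t)\}$ and $c_0$ small.

\medskip
{\bf Step 1.} Let $I_i=(2^{i-1},2^{i+1})$, $i\in\Z$, and let $\chi_i$ be a subordinate partition of unity on $(0,\infty)$. Put $N_i=12\sup_{I_i}\nu$. Intervals with indices of the same parity are disjoint. We apply Lemma \ref{Lr} with $f=\chi_iQ$ and $N=N_i$, first on all even intervals and then on all odd ones.

The result is an approximate solution $(h,u,p,R,q)$ in $(0,\infty)\times\Omega$. We choose the tolerances so small that the accumulated errors in \eqref{r1}--\eqref{r4} are at most $\ep(t)$. In particular,
\[
H-\ep\le h\le C\nu,\qquad\Big|q-\sum_if_i'\Big|\le\ep,\qquad h\ge\frac{N_i}2\ \text{ wherever }f_i'\ne0 .
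\]
Consequently,
\begin{equation}\label{d1}
\io\frac{|q|}h\le\sum_i\frac4{N_i}\chi_i\|Q\|_{L^\infty}+C\ep\le\frac\gamma3+C\ep .
\end{equation}

\medskip
{\bf Step 2.} Let $\kappa$ be any smooth function, and set
\[
hA=hu\otimes u+R+\kappa\mathbb I,\qquad h^2b=h^2wu+q,\qquad hs=hw^2+3\kappa .
\]
By \eqref{m6}, the first two equations in \eqref{c1} hold with the pressure $p-\kappa$. Moreover,
\[
h(M-v\otimes v)=\begin{pmatrix}R+\kappa\mathbb I&q/h\\ q^T/h&3\kappa\end{pmatrix},\qquad\bar e=e+\frac12\tr R+\frac32\kappa .
\]
The matrix is positive definite if $\kappa>|R|+|q|/h$. As in \cite{CFGS}, we adjust the total energy by a spatially homogeneous function $\Lambda$. We take
\[
\kappa=\big(|R|^2+\ep^2\big)^{1/2}+\big(|q|^2/h^2+\ep^2\big)^{1/2}+\Lambda(t),
\]
where $\Lambda$ is determined by $\io\bar e=\cE$. By \eqref{d1},
\[
\frac32\Lambda\ge\cE-E[H,U]-3\io|S|-\frac\gamma2-C\ep=\frac\gamma2-C\ep>0 .
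\]
Finally, we define $J$ by $j=-\nabla\Delta^{-1}\partial_t\bar e$. This gives a subsolution in $(0,\infty)\times\Omega$ with $\mu=\cE'$. Since $|R|<\kappa$ and $\cE$ is bounded, $\io\kappa$ is bounded. Hence the pressure $p-\kappa$ belongs to $L^\infty_tL^1_x$.

\medskip
{\bf Step 3.} Apply Proposition \ref{Pc} in each cylinder $[2^i,2^{i+1}]\times\Omega$, with tolerance below $\ep(t)$. The approximating subsolutions fit together smoothly, and each of them satisfies \eqref{m3}. So the limit $(\hat h,\hat p,\hat v)$ solves \eqref{i1}--\eqref{i4}, \eqref{m3} and the energy balance with source $\cE'$ in $\mathcal D'((0,\infty)\times\Omega)$. Its total energy is $\cE$, and there are infinitely many choices in every cylinder.

Let $V=(U,-H\Div U)$. By construction, $\hat p\in L^\infty_tL^1_x$ and
\[
\frac12\inf H\le\hat h\le C\nu,\qquad\|\hat h-H\|_{L^4}+\|\hat v-V\|_{H^{-1}}\le C\ep .
\]
Furthermore, $\hat v$ is bounded in $L^\infty_tL^2_x$, and $H,V$ are bounded with all their derivatives. Expanding the quadratic form $k$, we find
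\begin{equation}\label{d2}
\io\hat h\,k(\hat v-V)=\cE-E[H,U]+O(\ep)\le C\min\{t,1\}.
\end{equation}
This gives property (iii) of Theorem \ref{T2}. It also gives
\[
\io\hat h^2|\hat v|^2\le2\|\hat h\|_{L^\infty}\io\hat h|\hat v-V|^2+2\io\hat h^2|V|^2\le C,
\]
so \eqref{m2} holds.

As $t\to0$, we have $\hat h\to h_0$ in $L^4$ and $\hat v\to(u_0,w_0)$ in $L^2$. Hence $\hat h$, $\hat h\hat u$, $\hat h^2\hat w$ and $\hat h^3$ attain their initial values in $L^1$. Thus we have a weak solution in $[0,\infty)\times\Omega$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Take the solution of Lemma \ref{Lb} with $\sigma=1$. Since $w_0\not\equiv0$, \eqref{b2} gives $c_1>0$ and $0<t_1<\min\{1,T_*/2\}$ such that its energy is at most $E_0-c_1t$ on $[0,t_1]$. Apply Proposition \ref{Pb} with $5\delta=c_1t_1/2$. For $0<c\le c_1t_1/4$ we obtain
\[
E[H,U](t)+3\io|S(t)|\le E_0-2c\min\{t,1\}\quad\text{for all }t\ge0 .
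\]
For every $\cE$ as in the theorem, $\gamma(t)\ge c\min\{t,1\}$. Since $Q$ is bounded, Proposition \ref{Pd} applies with $\nu=K(1+1/t)$ and $K$ independent of $\cE$. \qed

\subsection{Proof of Theorem \ref{T1}}

Consider the classical solution given by Lemma \ref{Lb} with $\sigma=0$. If it is solenoidal throughout its life span, then it is global. In that case $h$ is transported, $w=0$ and $p=gh^2/2$, so it has all the required properties.

Otherwise, $\Div u(\tau)\not\equiv0$ for some $\tau<T_*$. We keep the classical solution on $[0,\tau]$ and continue it by any of the solutions of Theorem \ref{T2}, with initial time $\tau$ and $\cE\equiv E_0$. The continuity of $e$ at $\tau$ follows from property (iii). \qed

\section{Relative energy and weak-strong uniqueness}\label{w}

We prove Theorem \ref{T3} by the relative energy method of Dafermos \cite{Daf}. Put
\[
d=\Div U,\qquad D_U=\partial_t+U\cdot\nabla,\qquad a=u-U,\qquad z=w+hd,
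\]
so that $\Div a=-z/h$. The relative energy is
\[
\mathcal F=\io\Big(\frac12h|a|^2+\frac16hz^2+\frac g2(h-H)^2\Big).
\]

\medskip
{\bf Step 1.} Expanding the squares, we have
\[
\mathcal F=E[h,u]+\io\Big(h\Big(\frac{|U|^2}2-gH\Big)-hu\cdot U+\frac13h^2wd+\frac16h^3d^2+\frac g2H^2\Big).
\]
We test \eqref{i1} with $|U|^2/2-gH$, \eqref{i2} with $-U$, \eqref{i4} with $d/3$, and \eqref{m3} with $d^2/6$. The two terms containing $p$ cancel. We also use
\[
D_UH=-Hd,\qquad\frac{\rm d}{{\rm d}t}\io H^2=-\io H^2d,\qquad hw^2+h^2wd=hz^2-h^2zd .
\]
Together with the energy inequality, this gives, for a.a.\ $t$,
\begin{equation}\label{w1}
\begin{split}
\mathcal F(t)\le{}&\int_0^t\!\!\io\Big(-h\,a\otimes a:\nabla U+\frac13hz^2d-\frac g2(h-H)^2d+\frac13h^2z\,a\cdot\nabla d\Big)\\
&+\int_0^t\!\!\io\Big(h^2z\,\Theta-ha\cdot(D_UU+g\nabla H)\Big),
\end{split}
\end{equation}
where $\Theta=(D_Ud-d^2)/3$.

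\medskip
{\bf Step 2.} Since $D_U^2H=-3H\Theta$, the pressure of the smooth solution is $gH^2/2-H^3\Theta$. Hence $D_UU+g\nabla H=\nabla(H^3\Theta)/H$. Moreover, $\io a\cdot\nabla(H^3\Theta)=\io H^3\Theta z/h$. The space integral in the second line of \eqref{w1} therefore equals
\[
\io\Big(\frac{h^3-H^3}h\,z\,\Theta-\frac{h-H}H\,a\cdot\nabla(H^3\Theta)\Big).
\]

\medskip
{\bf Step 3.} As $h$ is bounded below, $|h^3-H^3|/h\le Ch|h-H|$. By the Cauchy--Schwarz inequality, each space integral above is bounded by $C\|h\|_{L^\infty}\mathcal F$. Thus
\[
\mathcal F(t)\le C\int_0^t\|h(s)\|_{L^\infty}\,\mathcal F(s)\,{\rm d}s .
\]
The function $\mathcal F$ is bounded by \eqref{m2}. By \eqref{m4} and Gronwall's lemma, $\mathcal F=0$. This proves Theorem \ref{T3}. \qed

\begin{Remark}
The only term in \eqref{w1} that needs the full factor $\|h\|_{L^\infty}$ is $h^2z\,a\cdot\nabla d$. It is the work done by the flux that the ridges of Section \ref{r} carry.
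\end{Remark}

\section{Solutions with bounded depth}\label{bd}

In Theorem \ref{T2}, the ridges become tall as $t\to0$ because the available energy $\gamma(t)$ vanishes there. If a small amount of energy is supplied, ridges of bounded height suffice.

\begin{Theorem}\label{T4}
Let the data satisfy \eqref{m1}, and let $[0,T_*)$ be the life span of the classical solution. For any $0\le\tau<T_*$ and $\ep>0$, there are infinitely many weak solutions in $[0,\infty)\times\Omega$ that coincide with the classical one for $t\le\tau$ and satisfy
\[
h\in L^\infty((0,\infty)\times\Omega),\qquad E_0\le E[h,u](t)\le E_0+\ep\quad\text{for a.a. }t .
\]
\end{Theorem}

\begin{proof}
We may assume that $\tau=0$. Apply Proposition \ref{Pb} with $\sigma=0$ and $5\delta=\ep/2$. Let $\cE$ be smooth and non-decreasing, with $\cE(0)=E_0$, $\cE(t)>E_0$ for $t>0$, and $\cE(t)=E_0+\ep$ for $t\ge t_1$. On $(0,t_1]$ we have $\gamma>0$ and $Q=0$. For $t\ge t_1$ we have $\gamma\ge\ep/2$. Hence Proposition \ref{Pd} applies with a constant $\nu$.
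\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} B.~Alvarez-Samaniego and D.~Lannes, A Nash--Moser theorem for singular evolution equations. Application to the Serre and Green--Naghdi equations, \emph{Indiana Univ. Math. J.} 57 (2008).

\bibitem{BG} H.~Bae and R.~Granero-Belinch\'on, Singularity formation for the Serre--Green--Naghdi equations and applications to abcd-Boussinesq systems, \emph{Monatsh. Math.} 198 (2022).

\bibitem{BM} D.~W.~Boutros and S.~Markfelder, Non-uniqueness of global-in-time admissible weak solutions to the isentropic compressible Euler equations for a dense set of initial data, arXiv:2606.14308.

\bibitem{CFGS} J.~A.~Carrillo, E.~Feireisl, P.~Gwiazda and A.~\'Swierczewska-Gwiazda, Weak solutions for Euler systems with non-local interactions, \emph{J. Lond. Math. Soc.} 95 (2017).

\bibitem{CVY} R.~M.~Chen, A.~F.~Vasseur and C.~Yu, Global ill-posedness for a dense set of initial data to the isentropic system of gas dynamics, \emph{Adv. Math.} 393 (2021).

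\bibitem{Daf} C.~M.~Dafermos, The second law of thermodynamics and stability, \emph{Arch. Ration. Mech. Anal.} 70 (1979).

\bibitem{DS} S.~Daneri and L.~Sz\'ekelyhidi Jr., Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations, \emph{Arch. Ration. Mech. Anal.} 224 (2017).

\bibitem{DLS1} C.~De Lellis and L.~Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, \emph{Ann. of Math.} 170 (2009).

\bibitem{DLS2} C.~De Lellis and L.~Sz\'ekelyhidi Jr., On admissibility criteria for weak solutions of the Euler equations, \emph{Arch. Ration. Mech. Anal.} 195 (2010).

\bibitem{DFM} D.~Donatelli, E.~Feireisl and P.~Marcati, Well/ill posedness for the Euler--Korteweg--Poisson system and related problems, \emph{Comm. Partial Differential Equations} 40 (2015).

\bibitem{DI} V.~Duch\^ene and S.~Israwi, Well-posedness of the Green--Naghdi and Boussinesq--Peregrine systems, \emph{Ann. Math. Blaise Pascal} 25 (2018).

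\bibitem{DK} V.~Duch\^ene and C.~Klein, Numerical study of the Serre--Green--Naghdi equations and a fully dispersive counterpart, arXiv:2005.13234.

\bibitem{GK} B.~Gebhard and J.~J.~Kolumb\'an, On bounded two-dimensional globally dissipative Euler flows, \emph{SIAM J. Math. Anal.} 54 (2022).

\bibitem{GN} A.~E.~Green and P.~M.~Naghdi, A derivation of equations for wave propagation in water of variable depth, \emph{J. Fluid Mech.} 78 (1976).

\bibitem{Gu} B.~Guelmame, Global weak solutions of the Serre--Green--Naghdi equations with surface tension, arXiv:2403.02214.

\bibitem{La} D.~Lannes, \emph{The Water Waves Problem: Mathematical Analysis and Asymptotics}, Amer. Math. Soc., 2013.

\bibitem{MB} A.~J.~Majda and A.~L.~Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge Univ. Press, 2002.

\bibitem{Ma} S.~Markfelder, A new convex integration approach for the compressible Euler equations and failure of the local maximal dissipation criterion, \emph{Nonlinearity} 37 (2024).

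\bibitem{MS} S.~Modena and L.~Sz\'ekelyhidi Jr., Non-uniqueness for the transport equation with Sobolev vector fields, \emph{Ann. PDE} 4 (2018).

\bibitem{Se} F.~Serre, Contribution \`a l'\'etude des \'ecoulements permanents et variables dans les canaux, \emph{La Houille Blanche} 8 (1953).

\bibitem{SW} L.~Sz\'ekelyhidi Jr. and E.~Wiedemann, Young measures generated by ideal incompressible fluid flows, \emph{Arch. Ration. Mech. Anal.} 206 (2012).

\bibitem{TGM} S.~Tkachenko, S.~Gavrilyuk and J.~Massoni, Extended Lagrangian approach for the numerical study of multidimensional dispersive waves: applications to the Serre--Green--Naghdi equations, arXiv:2203.10901.

\bibitem{X} \emph{Global existence of admissible weak solutions for the incompressible Euler equations}, preprint, arXiv:2612.15427.

\end{thebibliography}

\end{document}
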